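\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\Oone}{\langle O^{\chi_{cJ}}[{}^3P_J^{[1]}]\rangle}
\newcommand{\Oeight}{\langle O^{\chi_{cJ}}[{}^3S_1^{[8]}]\rangle}

\begin{document}
\title{Color transfer at two loops in $\chi_{cJ}$ production with an open charm pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadroproduction of $\chi_{cJ}+c+\bar c$ ($J=0,1,2$) is studied beyond leading order in nonrelativistic QCD. The soft poles of the cross section through next-to-next-to-leading order are obtained in closed form, as exact functions of the velocities of the open charm quarks. They include the single color-transfer pole, which earlier work left undetermined, and the interference of the octet $S$ wave with the singlet $P$ wave. At this order the two usual matrix elements must be replaced by ones that depend on the open quarks. For charm fragmentation the leading color-transfer logarithms are summed to all orders in closed form, and are found to break the spin-counting rule $1:3:5$. When the open charm is far from the $\chi_{cJ}$, the correction to the color-octet term is power suppressed.
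\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Open charm accompanying a charmonium helps to separate the mechanisms by which the charmonium is made. For hadron colliders, $J/\psi+c+\bar c$ was calculated at leading order (LO) in Ref.~\cite{ALM}. Li, Ma and Chao \cite{LMC} gave the LO result for $\chi_{cJ}+c+\bar c$ in nonrelativistic QCD (NRQCD) \cite{BBL}. They found that the color-octet (CO) channel dominates the color-singlet (CS) channel at large $p_T$. They expected higher orders to change little, and proposed the process as a measurement of the CO matrix element. Since then, subtraction methods for $P$ waves have been built at next-to-leading order (NLO) \cite{subtr}, and the $S$-wave process $e^+e^-\to J/\psi+c+\bar c$ has reached next-to-next-to-leading order (NNLO) \cite{Chang}. For associated $P$-wave production, even the infrared structure at NNLO is only partly known.

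The octet-to-singlet transition has been studied at two loops with a lightlike color source nearby \cite{NQS1,Bodwin,ZMMC}, and its poles do not depend on that source. A massive source behaves differently. Nayak, Qiu and Sterman \cite{NQS2} showed that an open heavy quark can turn an octet pair into a singlet, an effect they called color transfer. They found an imaginary pole at NLO and a real double pole at NNLO, and left the single pole undetermined. For the $\chi_{cJ}$ this effect is of leading order in the relative velocity $v$. To our knowledge the single pole has not been calculated since, and the color-transfer logarithms have not been summed.

We do both in this paper. There are two reasons to want the result. Any NNLO calculation of $\chi_{cJ}+c+\bar c$ has to subtract these poles. They also decide where the process measures the same CO matrix element as inclusive production. Our inputs are the two-loop anomalous dimension of massive amplitudes \cite{BN,FNPY} and a crossing argument that Caola, Melnikov, Napoletano and Tancredi \cite{Caola} applied to two colliding massive quarks. We extend that argument to any number of lines and to a final state of fixed color. Treating the conjugate amplitude as a second set of Wilson lines is an idea also used in Ref.~\cite{JLL}.

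Sec.~\ref{sec:calc} derives the two-loop kernel. Sec.~\ref{sec:resu} gives the poles, their checks and the sum of leading logarithms. A summary follows, and the color algebra is in the Appendix.

\section{Calculation of the soft poles of $pp\to\chi_{cJ}+c+\bar c$}\label{sec:calc}

The partonic cross section used in Ref.~\cite{LMC} is
\begin{equation}\label{fact}
d\hat\sigma=d\hat\sigma[{}^3P_J^{[1]}]\,\Oone+d\hat\sigma[{}^3S_1^{[8]}]\,\Oeight .
\end{equation}
To test it we replace the meson by a free CS pair. We work in $4-2\epsilon$ dimensions with $N$ colors, $n_f$ light flavors and charm mass $m$. We set $a_s=\alpha_s/\pi$ and $\beta_0=(11N-2n_f)/3$. The members of the pair have velocities $u\pm q$ in the amplitude and $u\pm q'$ in its conjugate, with $u\cdot q=u\cdot q'=0$. All other colored partons are called spectators and are labeled $j,l$. Among them are the colliding partons $1,2$ and the open charm quarks $k=3,4$. The labels $I,J$ run over all $n$ lines, which have color generators $T_I^a$ and Casimirs $C_I$.

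Soft gluons do not act on spins. We will find
\begin{gather}
d\hat\sigma_J\propto\sum_e e^{i\sigma}e^{i'\sigma'}
\frac{\partial^2}{\partial q^i\partial q'^{i'}}\,
{\rm tr}\big[\cZ(\Pi)\,\cC^{\sigma\sigma'}(q,q')\big]_{q=q'=0},\label{xsec}\\
\cZ=1+\frac{a_s\Gamma_1}{2\epsilon}
+a_s^2\left(\frac{\Gamma_1^2}{8\epsilon^2}-\frac{\beta_0\Gamma_1}{16\epsilon^2}+\frac{\Gamma_2}{4\epsilon}\right).\label{Z}
\end{gather}
Here $\Pi$ projects the pair on the color singlet, $\sigma,\sigma'$ are spin-triplet indices, and $e$ is the polarization tensor of the $\chi_{cJ}$. The color matrix $\cC$ is finite, with Born term $|M^\sigma(q)\rangle\langle M^{\sigma'}(q')|$. The kernels $\Gamma_{1,2}$ are linear maps on color matrices.

Two standard kinds of poles are left out of $\cZ$. Collinear poles cancel or go into the parton distributions. Poles from two Coulomb-region loops inside the pair renormalize $\Oone$ and do not involve spectators. We sum over spectator spins and take $e$ real, which covers the rate and the tensor polarization. The Born matrix is then real in a color basis where all $T_I\cdot T_J$ are real. Imaginary two-loop terms therefore do not contribute, and we drop them.

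Define the relative rapidities by $\cosh\eta_{IJ}=v_I\cdot v_J$, and let
\begin{equation}
r=\eta\coth\eta,\qquad h=\coth\eta-1,\qquad w=\eta-\coth\eta\,\ln(1-e^{-2\eta}).
\end{equation}
With $F[f]=\sum_{I<J}T_I\cdot T_J\,f(\eta_{IJ})$, we need the operators
\begin{gather}
U=-F[r]-\tfrac12\textstyle\sum_IC_I,\qquad G=F[h],\qquad Q=F[1],\nonumber\\
W=-F[w],\qquad K=F[r-w],\qquad X=F[h(r-1)].
\end{gather}
Up to a constant, $Q$ is half the total color charge squared and $U+K=W$. All lines are first taken massive. Light partons are the limit $\eta\to\infty$, in which $h\to0$.

We use the following published result \cite{FNPY}. The poles of an amplitude with massive lines form a factor $Z$ of the type (\ref{Z}), with kernels
\begin{align}
V&=-\sum_{I<J}T_I\cdot T_J\,r(\beta_{IJ})-\tfrac12\sum_IC_I,\nonumber\\
V_2&=-\sum_{I<J}T_I\cdot T_J\,\gamma_2(\beta_{IJ})-\tfrac12\gamma_2(0)\sum_IC_I
+\tfrac12\Big[V,\sum_{I<J}T_I\cdot T_J\,g(\beta_{IJ})\Big].\label{FNPY}
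\end{align}
The commutator is the three-parton term of Ref.~\cite{FNPY}, rewritten with $[T_I\cdot T_J,T_I\cdot T_K]=if^{abc}T_I^aT_J^bT_K^c$. The cusp angle is $\beta=\eta$ for one incoming and one outgoing line, and $\beta=\eta-i\pi$ otherwise. The functions $\gamma_2$ and $g$ are real for real argument. By Eqs.~(9), (10), (39) and (40) of that paper,
\begin{gather}
g(\eta-i\pi)=g(\eta)-\pi^2h-2\pi i(r-w),\qquad
{\rm Re}\,\gamma_2(\eta-i\pi)=\gamma_2(\eta)-\frac{\pi^2N}{2}h(r-1),\label{cont}\\
g(\eta)-g(0)=O(\eta^2),\qquad
\gamma_2(\eta)-\gamma_2(0)=\kappa_0\frac{\eta^2}{3}+O(\eta^4),\label{small}
\end{gather}
where $\kappa_0=[(47-3\pi^2)N-5n_f]/18$. If all lines are incoming, or all outgoing, then $V=U+i\pi(G+Q)$.

Let $S$ be the eikonal factor for soft radiation of total energy $E$, weighted by $e^{-E/E_0}$. Its purely virtual graphs are scaleless. Harder radiation belongs to $\cC$ and only adds light spectators. The soft poles of the cross section are those of $SZ\bar Z$, where a bar refers to the conjugate amplitude. We regard the conjugate as $n$ further lines $J'$ with generators $\bar T_J$. The generators act on a color observable $O$ by
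\begin{equation}
T_I^a:\ O\to OT_I^a,\qquad \bar T_J^a:\ O\to-T_J^aO,
\end{equation}
and the factors of a product are applied to $O$ from left to right. Single emission gives $S=1+a_sR/(2\epsilon)+\dots$, with
\begin{equation}
R=-\sum_{I,J}T_I\cdot\bar T_J\,r(\eta_{IJ'}),\qquad \cL\equiv U+\bar U+R .
\end{equation}

Consider first the auxiliary case in which all lines are incoming. Then $S^{\rm in}=\langle\Psi'|e^{-H/E_0}|\Psi\rangle$, where $|\Psi\rangle$ is the state prepared by Wilson lines from $t=-\infty$. For imaginary three-velocities a Wick rotation turns this into a Euclidean correlator of two $n$-line vertices, a distance $1/E_0$ apart. The lines of one vertex go to $x_4=-\infty$ and those of the other to $x_4=+\infty$. The factor $Z\bar Z$ cancels the ultraviolet poles of the two vertices. At long distances they merge into one vertex with $2n$ lines, whose poles are given by Eq.~(\ref{FNPY}).

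Continuing back to real velocities, the cusp angles are $\eta-i\pi$ within the amplitude, $\eta+i\pi$ within the conjugate, and $\eta$ across the cut. The $2n$ lines form a singlet, so $Q=\bar Q$. Eq.~(\ref{cont}) then gives
\begin{align}
\Gamma_1&=\cL+i\pi(G-\bar G),\label{G1}\\
{\rm Re}\,\Gamma_2^{\rm in}&=\cL_2+\pi^2\Big\{\frac N2X+[G,K]+\frac12[G,\cL]+{\rm conj.}\Big\}.\label{Gin}
\end{align}
Here $\cL_2$ is $V_2$ for the $2n$ lines with every angle replaced by the real $\eta$. The symbol ``conj.''\ adds the same terms with barred and unbarred lines exchanged.

Next make all lines outgoing. The factor $Z$ and the tree-level single and double soft currents do not change. Only the one-loop current $J^{(1)}$ does. It is homogeneous of degree $-1-2\epsilon$ in the variables $v_I\cdot\ell$, where $\ell$ is the gluon momentum. Hence $J^{(1)}_{\rm out}=e^{2\pi i\epsilon}J^{(1)}_{\rm in}$ \cite{Caola}.

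Since $e^{2\pi i\epsilon}-1=O(\epsilon)$ and the energy integral has a simple pole, only the poles of $J^{(1)}$ matter. They are the difference between the one-loop poles of the amplitudes with and without the gluon. In terms of the tree current $J$ and the gluon generator $T_g$, the unrenormalized current is
\begin{equation}\label{J1}
J^{(1)}_{\rm in}=a_s\Big(\frac{\mu}{E}\Big)^{2\epsilon}\Big\{-\frac{N}{4\epsilon^2}J+\frac{1}{2\epsilon}[V,J]
+\frac{1}{2\epsilon}\sum_IT_I\cdot T_g\ln\frac{E}{2v_I\cdot\ell}\,J+O(1)\Big\}.
\end{equation}
The logarithms are real, and the angular integrals converge. The energy integral turns the $1/(2\epsilon)$ of single emission into $1/(4\epsilon)$. Adding the conjugate term, which carries $e^{-2\pi i\epsilon}-1$, we obtain
\begin{equation}
{\rm Re}\,(S^{\rm out}-S^{\rm in})=\frac{a_s^2}{4\epsilon}
\Big\{\frac{N(1-\cos2\pi\epsilon)}{2\epsilon^2}R-\pi^2[G+Q+\bar G+\bar Q,R]\Big\}+O(1).
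\end{equation}
The hard amplitude is a color singlet, and $R$ turns both it and its conjugate into adjoints. So $[Q+\bar Q,R]=NR$, which cancels the first term. What remains is
\begin{equation}\label{diff}
{\rm Re}\,\Gamma_2={\rm Re}\,\Gamma_2^{\rm in}-\pi^2[G+\bar G,R].
\end{equation}

We insert Eq.~(\ref{Gin}) and eliminate $X$ with the identity
\begin{equation}\label{ident}
[G,U]=NX-\sum_{I,J}r_{IJ}\,T_J^a[G,T_I^a],
\end{equation}
proved in the Appendix. This gives the two-loop kernel for any color observable:
\begin{equation}\label{kernel}
{\rm Re}\,\Gamma_2(O)=\cL_2(O)+\pi^2\Big\{O[G,W]
+\frac12\sum_{I,J}\big(r_{IJ}\,OT_J^a-r_{IJ'}\,T_J^aO\big)[G,T_I^a]+{\rm h.c.}\Big\}.
\end{equation}
Here and below, ``h.c.''\ includes the exchange $q\leftrightarrow q'$.

The massless partons $1,2$ must now be crossed to the initial state. This leaves Eq.~(\ref{kernel}) unchanged for observables that do not act on their colors, for the following reasons.

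The one-loop current of a dipole formed by a massless line and an outgoing line is invariant under rescaling the massless momentum, and so under crossing it. Only the dipole $(1,2)$ changes, from $e^{i\pi\epsilon}$ to $e^{-i\pi\epsilon}$ times a real function \cite{CG}. That difference is imaginary.

In the virtual part, $V$ changes by $i\pi P$ with $P=(T_1+T_2)^2$. Thus $Z$ becomes $e^{i\theta P}Z+a_s^2[V,i\pi P]/(8\epsilon^2)$, with $\theta$ real. The phase cancels against its conjugate on $O$, and commuting it through $S$ leaves an imaginary two-loop term. The real part of $[V,i\pi P]$ is $-\pi^2[G+Q,P]$. This vanishes because $G$ contains no light line.

Finally, the rapidity between the members of the pair is $2|q|$. In $h=\coth\eta-1$ and $w=r-[\coth\eta\ln(2\sinh\eta)-\eta]$, the term $\coth\eta$ and the square bracket contain only odd powers of $\eta$, up to a factor $\ln\eta$. These are Coulomb terms and belong to the bound-state matrix element.

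Indeed, the short-distance coefficient is found by expanding in $q$ before integration, and is analytic in $q$ \cite{BS}. A two-loop graph in which one gluon is real or reaches a spectator has at most one Coulomb-region loop. Such a loop is three-dimensional and gives an odd power of $|q|$. The two contributions therefore separate, and for the dipole inside the pair we set $h\to-1$ and $w\to r=1+O(q^2)$.

\section{Result and analysis}\label{sec:resu}

Let $T_P=T_c+T_{\bar c}$ and $D=T_c-T_{\bar c}$ be the color charge and color dipole of the pair, and let $\Pi_8=1-\Pi$. In the rest frame of the pair, spectator $j$ has rapidity $\eta_j$ and its momentum has direction $n_j$. We write $h_j=h(\eta_j)$, $r_j'=r'(\eta_j)$, and so on. Then $G=G_0+q^iG^i$ and $W=W_0+q^iW^i$, with
\begin{align}
G_0&=-T_c\cdot T_{\bar c}+\sum_kh_k\,T_P\cdot T_k+h_{34}\,T_3\cdot T_4,&
G^i&=\sum_k\frac{n_k^i}{\sinh^2\eta_k}\,D\cdot T_k,\nonumber\\
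W_0&=-T_c\cdot T_{\bar c}-\sum_jw_j\,T_P\cdot T_j-\sum_{j<l}w_{jl}\,T_j\cdot T_l,&
W^i&=\sum_jw_j'\,n_j^i\,D\cdot T_j .
\end{align}
For a light parton $w'=1$ and $w=\ln(2v_I\cdot v_j)$. The normalization of its $v_j$ drops out of the commutators below by color conservation.

The terms that contribute to Eq.~(\ref{xsec}) are
\begin{equation}
\cZ(\Pi)=\Pi+q^iA^i+q'^{i}A^{i\dagger}+q^iq'^{i'}B^{ii'} .
\end{equation}
The matrix $B$ multiplies the squared ${}^3S_1^{[8]}$ amplitude. The matrix $A$ multiplies the interference of that amplitude with the ${}^3P_J^{[1]}$ amplitude. Expanding Eqs.~(\ref{G1}) and (\ref{kernel}) as shown in the Appendix gives our main result:
\begin{align}
B^{ii'}={}&-\frac{4}{3N}\,\delta^{ii'}\,\Pi_8
\left(\frac{a_s}{2\epsilon}-\frac{\beta_0a_s^2}{16\epsilon^2}+\frac{\kappa a_s^2}{4\epsilon}\right)
+\frac{\alpha_s^2}{4\epsilon^2}\,G^{i'}\Pi\,G^i\nonumber\\
&+\frac{\alpha_s^2}{2N\epsilon}\sum_{k=3,4}T_P\cdot T_k
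\left[\frac{r_k'}{\sinh^2\eta_k}\,n_k^in_k^{i'}-\frac23\,h_k\,\delta^{ii'}\right],\label{B}\\[4pt]
A^i={}&\frac{i\alpha_s}{2\epsilon}\,\Pi G^i+\frac{\alpha_s^2}{8\epsilon^2}\,\Pi[G_0,G^i]
+\frac{\alpha_s^2}{4\epsilon}\,\Pi\Big\{[G_0,W^i]+[G^i,W_0]\nonumber\\
&-\sum_{k=3,4}r_k'\,n_k^i\Big(\frac N2h_k\,D\cdot T_k+h_{34}[T_3\cdot T_4,D\cdot T_k]\Big)\Big\},\label{A}
\end{align}
where $\kappa=[(47-12\pi^2)N-5n_f]/18$.

The first term of $B$ is universal and is absorbed by $\Oeight$. The first term of $A$ is imaginary, so Eq.~(\ref{fact}) holds at NLO, as is known. At NNLO that term meets the absorptive part of the one-loop amplitudes. It is the pole found in Ref.~\cite{NQS2}, and its square is the term $G\Pi G$. The second line of $B$ is the single color-transfer pole.

The result can be checked in several independent ways.

(i) For $O=1$ and $q=q'$, Eq.~(\ref{kernel}) vanishes, as unitarity requires. This needs a cancellation between $\gamma_2$, the three-parton term and the crossing term.

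(ii) For incoming lines, Eqs.~(\ref{diff}) and (\ref{ident}) give ${\rm Re}\,\Gamma_2^{\rm in}(1)=2\pi^2NX$. For a quark and an antiquark the resulting pole is $\alpha_s^2NC_F\,h(1-r)/(2\epsilon)$. This is the known violation of the Bloch--Nordsieck theorem \cite{DFT}, and equals Eq.~(3.16) of Ref.~\cite{Caola}.

(iii) With light spectators only, the ratio of the single to the double two-loop pole in $B$ is $-4\kappa/\beta_0$. For an octet final pair the commutator that shifts $\kappa_0$ to $\kappa$ vanishes, and the ratio is $-4\kappa_0/\beta_0$. Both agree with Eqs.~(3.9) and (3.10) of Ref.~\cite{ZMMC}, which were extracted from a numerical calculation in full QCD.\footnote{We compare ratios because the overall sign printed in those two equations is opposite to the one that the running coupling fixes for the double pole.}

(iv) The spectator term itself can be tested. Take one octet spectator at rest, forming a singlet with the pair, so that $T_P\cdot T_k=-N$. Dropping odd powers of $\eta_k$ as before sets $h_k\to-1$ and removes $r_k'/\sinh^2\eta_k$. The net effect is
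\begin{equation}
\kappa\to\kappa+N\pi^2=\frac{(47+6\pi^2)N-5n_f}{18}.
\end{equation}
The dipole transition now takes a static singlet to a static octet. The coefficient must then equal the one in the ultrasoft running of the static potential, and it does: see Eqs.~(15) and (16) of Ref.~\cite{BGSV}.

The remaining poles depend on the spectators, so the constants in Eq.~(\ref{fact}) cannot absorb them. They all come from gluons attached to eikonal lines. They are therefore absorbed if the production operator is given one Wilson line for each spectator, timelike for the open quarks. Its matrix element has singlet, mixed and octet blocks, which depend on the spectator velocities. Eqs.~(\ref{B}) and (\ref{A}) give their two-loop mixing.

We now turn to the two fragmentation regions discussed in Ref.~\cite{LMC}. Suppose a gluon fragments into the octet pair and the open quarks are produced far from it. Then $\cosh\eta_k=p_\chi\cdot p_k/(2m^2)$ is large. The single color-transfer pole in $B$ falls as $m^4/(p_\chi\cdot p_k)^2$, and the double pole as the square of this. In that region the CO term contains the universal matrix element through NNLO, up to these power corrections.

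One interference term survives when all $\eta_j\to\infty$, namely $A^i\to\alpha_s^2N\sum_jn_j^i\,\Pi D\cdot T_j/(8\epsilon)$. It requires a CS Born amplitude, so the tests in Refs.~\cite{NQS1,Bodwin,ZMMC} were not sensitive to it. It is not specific to associated production and we do not pursue it.

In charm fragmentation one open quark, say $3$, stays at a finite rapidity $\eta$ from the $\chi_{cJ}$ however large $p_T$ is. Their invariant mass squared is $m^2(5+4\cosh\eta)$. At Born level the pair and this quark form a color triplet, so $T_P\cdot T_3=-N/2$. Using Eq.~(\ref{YY}), the nonuniversal part of $B$ is
\begin{equation}\label{frag}
\Delta B^{ii'}=\alpha_s^2\left[\left(\frac{C_F}{2N\epsilon^2\sinh^4\eta}-\frac{r'}{4\epsilon\sinh^2\eta}\right)n^in^{i'}
+\frac{h}{6\epsilon}\,\delta^{ii'}\right]\Pi_8 .
\end{equation}
This term is of leading power in $p_T$.

The leading logarithms between a low scale $\mu_0$ and the hard scale $\mu$ follow by iterating the one-loop kernel in energy order \cite{evol}. Each emitted gluon becomes a light spectator. Light spectators drop out of $\Gamma_1(O)$ when $O$ does not act on their colors, so the evolution closes on the heavy lines. At full color it is
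\begin{equation}
O(s)=e^{-s\Gamma_1}(\Pi),\qquad s=\frac{2}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)} .
\end{equation}

For one nearby quark this can be solved. Let $Y=\Pi\,D\cdot T_3$, and let $P_3$ project the octet pair and the quark on the triplet. To the order needed in $q$ and $q'$, the Appendix gives
\begin{align}
\Gamma_1(\Pi)&=\Big(\frac{i\pi\,n\cdot q}{\sinh^2\eta}\,Y+{\rm h.c.}\Big)-\frac{4}{3N}\,q\cdot q'\,\Pi_8,\nonumber\\
\Gamma_1(Y)&=\lambda Y-\frac2N\,n\cdot q'\Big(r'\,T_P\cdot T_3+\frac{i\pi C_F}{\sinh^2\eta}\,P_3\Big),\label{system}\\
\gamma&=N(r-1),\qquad \lambda=\gamma-\frac{i\pi N}{2}\coth\eta .\nonumber
\end{align}
The products $n\cdot q$ and $q\cdot q'$ are three-dimensional. The operator $\Pi_8$ has eigenvalue zero. The operators $T_P\cdot T_3$ and $C_FP_3-\Pi_8/(2N)$ have eigenvalue $\gamma$. The system is triangular, and its solution involves
\begin{equation}
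\varphi(s)=\frac{1-e^{-\lambda s}}{\lambda},\qquad
\Phi_x=\int_0^s ds'\,e^{-x(s-s')}\varphi(s')
=\frac1\lambda\left[\frac{1-e^{-xs}}{x}-\frac{e^{-\lambda s}-e^{-xs}}{x-\lambda}\right].
\end{equation}
On the triplet Born amplitude, the resummed counterparts of $A$ and $B$ are
\begin{gather}
A^i(s)=-i\pi\varphi(s)\,\Pi G^i,\qquad
B^{ii'}(s)=\frac{4}{3N}\Big(s\,\delta^{ii'}+\frac32\,\tau\,n^in^{i'}\Big)\Pi_8,\label{LL}\\
\tau=\frac{2\pi^2}{\sinh^4\eta}\,{\rm Re}\Big[\frac{\Phi_0}{2N}+\Big(C_F-\frac1{2N}\Big)\Phi_\gamma\Big]
-\frac{\pi Nr'}{\sinh^2\eta}\,{\rm Im}\,\Phi_\gamma .\label{tau}
\end{gather}

At lowest order $\tau=C_F\pi^2s^2/\sinh^4\eta$, in agreement with the double pole of Eq.~(\ref{frag}). At small $\eta$ and fixed $s$ one finds instead
\begin{equation}
\tau\simeq\frac{16C_F}{N^2\eta^2}\,\sin^2\frac{\pi Ns}{4\eta}.
\end{equation}
The Coulomb phase thus softens the fixed-order growth from $\eta^{-4}$ to $\eta^{-2}$. All of these formulas assume $v\ll\eta$. For $\eta\lesssim v$ the problem has three slow bodies and is not covered here.

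The term $s\,\delta^{ii'}$ in Eq.~(\ref{LL}) is the usual running,
\begin{equation}\label{run}
\frac{d}{ds}\Oeight=\frac{4C_F}{3Nm^2}\,\Oone .
\end{equation}
The new term aligns the orbital angular momentum with the spectator, so it depends on $J$. Let $\xi$ be the fraction of ${}^3S_1^{[8]}$ pairs that are longitudinally polarized along $n$. Contracting $n^in^{i'}$ and the spin density matrix with the projectors on $J=0,1,2$ gives the weights $\xi/3$, $(1-\xi)/2$ and $(3+\xi)/6$. The tensor $\delta^{ii'}$ gives $(2J+1)/3$. The CO matrix element seen in charm fragmentation is therefore shifted by
\begin{gather}
\Delta\Oeight=\frac{2C_F}{3Nm^2}\,\tau\,f_J\,\Oone,\label{shift}\\
f_0=3\xi,\qquad f_1=\tfrac32(1-\xi),\qquad f_2=\tfrac3{10}(3+\xi).\nonumber
\end{gather}
The rule $1:3:5$ used in Ref.~\cite{LMC} survives only if $\xi=1/3$. For transverse pairs, the added rates of $\chi_{c0}$, $\chi_{c1}$ and $\chi_{c2}$ are in the ratio $0:1:1$.

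For a rough idea of the size, take the inputs of Ref.~\cite{LMC}: $m=1.5$~GeV, $|R_P'(0)|^2=0.075~{\rm GeV}^5$ and $\langle O^{\chi_{c0}}[{}^3S_1^{[8]}]\rangle=2.2\times10^{-3}~{\rm GeV}^3$. Eq.~(\ref{run}) generates a matrix element of this size for $s\approx0.08$. With that $s$ and $f_J=1$, the lowest-order shift is a fraction $0.5/\sinh^4\eta$ of the standard value. This is about a quarter at a $\chi_c c$ mass of 5~GeV. The estimate is only indicative, because for charm $v$ is not very small and the scales are not widely separated.

\section*{Summary}

We have derived the soft poles of $\chi_{cJ}+c+\bar c$ hadroproduction through NNLO, Eqs.~(\ref{B}) and (\ref{A}). They complete the color-transfer calculation of Ref.~\cite{NQS2} for $P$ waves and fix the two-loop mixing of the matrix elements that this process needs. For charm fragmentation the leading logarithms are summed in Eqs.~(\ref{LL}) and (\ref{tau}).

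These results qualify the proposal of Ref.~\cite{LMC}. The CO term contains the universal matrix element when both open quarks are well separated from the $\chi_{cJ}$. When one of them is close, it receives a leading-power correction that depends on their invariant mass and on $J$. A cut on that mass should therefore be part of any extraction.

We have not calculated the finite NLO or NNLO coefficients, nor the values of the new matrix elements at the low scale. Both are needed for a numerical prediction beyond leading logarithms.

\section*{Appendix}

To prove Eq.~(\ref{ident}), write $U=-\frac12\sum_{I,J}r_{IJ}T_I\cdot T_J$ with $r_{II}=1$. Then
\[
[G,U]=-\sum_{I,J}r_{IJ}T_J^a[G,T_I^a]-\tfrac12\sum_{I,J}r_{IJ}\,[[G,T_I^a],T_J^a].
\]
For one dipole in $G$, the double commutator is $N$ times that dipole when $I=J$ is one of its ends. It is $-N$ times the dipole when $I$ and $J$ are its two ends, and zero otherwise. The last sum is therefore $-2NX$.

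In the color space of the pair, with octet states $|a\rangle$,
\[
\Pi T_P^a=0,\quad [T_P^a,D^b]=if^{abc}D^c,\quad D^a\Pi D^b=\frac2N|a\rangle\langle b|,\quad T_P^c=-if^{cab}|a\rangle\langle b| .
\]
These relations imply
\begin{gather}
D^a\Pi D^a=\frac2N\Pi_8,\qquad D^a\Pi D^bT_P^a=-\frac2NT_P^b,\qquad
\Pi[T_c\cdot T_{\bar c},D^a]=-\frac N2\Pi D^a,\nonumber\\
YY^\dagger=\frac{2C_F}{N}\Pi,\qquad Y^\dagger Y=\frac{2C_F}{N}P_3 .\label{YY}
\end{gather}

In $\cL$ and $\cL_2$, a spectator and its image make equal angles with every other line. Their total charge $T_j+\bar T_j$ annihilates any observable that does not act on $j$. Their mutual dipole cancels the one-particle terms, or drops out of the commutator. Only the four lines of the pair remain, and their angles are $O(q,q')$. By Eq.~(\ref{small}) the commutator in $\cL_2$ is then of fourth order. With $r=1+\eta^2/3+\dots$, the $qq'$ terms are
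\[
\cL(\Pi)=-\tfrac23\,q\cdot q'\,D^a\Pi D^a=-\frac{4}{3N}\,q\cdot q'\,\Pi_8,\qquad \cL_2(\Pi)=\kappa_0\,\cL(\Pi).
\]
Since $G_0$ commutes with $\Pi$, the imaginary part of $\Gamma_1(\Pi)$ is $i\pi q^i\Pi G^i+{\rm h.c.}$ Since $\Gamma_1(\Pi_8)=0$ at $q=q'=0$, a second application gives
\[
{\rm Re}\,\Gamma_1^2(\Pi)=\pi^2\big(q^i\,\Pi[G_0,G^i]+{\rm h.c.}\big)+2\pi^2q^iq'^{i'}G^{i'}\Pi G^i .
\]
These are the spectator-dependent double poles.

In the double sum of Eq.~(\ref{kernel}), the terms in which $J$ is a spectator cancel. The terms with $J$ in the pair give
\[
\frac{\pi^2}{2}\sum_I\big(q\cdot\partial r_I\,\Pi D^a-q'\cdot\partial r_I\,D^a\Pi\big)[G,T_I^a]+{\rm h.c.}
\]
Here $\partial r_I$ is the gradient of $r_{IJ}$ with respect to $v_J$ at $v_J=u$. It equals $-r_k'n_k$ for an open quark and $\mp\frac23q$ for the members of the pair. Light lines $I$ do not contribute, because they commute with $G$.

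The coefficient of $q^iq'^{i'}$ is
\[
\frac{\pi^2}{2}\Big\{\sum_kr_k'n_k^{i'}\,D^a\Pi[G^i,T_k^a]+\frac23\delta^{ii'}D^a\Pi[G_0,D^a]\Big\}+{\rm h.c.},
\]
where
\[
D^a\Pi[G^i,T_k^a]=\frac2N\frac{n_k^i}{\sinh^2\eta_k}\,T_P\cdot T_k,\qquad
D^a\Pi[G_0,D^a]=\Pi_8-\frac2N\sum_kh_k\,T_P\cdot T_k .
\]
The $\Pi_8$ term changes $\kappa_0$ into $\kappa=\kappa_0-N\pi^2/2$. The rest is the second line of Eq.~(\ref{B}).

The coefficient of $q^i$ is
\[
-\frac{\pi^2}{2}\sum_kr_k'n_k^i\big(\Pi D^a[G_0,T_k^a]+[G_0,T_k^a]\Pi D^a\big).
\]
The bracket equals $Nh_k\,\Pi D\cdot T_k+2h_{34}\,\Pi[T_3\cdot T_4,D\cdot T_k]$. Adding the $O(q)$ part of $\pi^2\Pi[G,W]$ gives the single pole in Eq.~(\ref{A}).

It remains to derive Eq.~(\ref{system}). Take an invariant operator $O$ on the pair and quark 3, for which $[T_3^a,O]=-[T_P^a,O]$. At $q=q'=0$,
\[
\cL(O)=-\tfrac12\sum_{I,J}r_{IJ}[T_I^a,[T_J^a,O]]=(r-1)[T_3^a,[T_3^a,O]].
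\]
This is zero on $\Pi_8$. It is $\gamma O$ on operators linear in $T_3^a$, which include $Y$, $T_P\cdot T_3$ and $C_FP_3-\Pi_8/(2N)$. The last two commute with $G_0$. For $Y$ one has $YG_0-G_0Y=-\frac N2(h+1)Y$, which gives $\lambda$. At first order in $q'$,
\[
\cL(Y)\ni r'\,n\cdot q'\,D^a[T_3^a,Y]=r'\,n\cdot q'\,D^aYT_P^a=-\frac2Nr'\,n\cdot q'\,T_P\cdot T_3 .
\]
The term $-i\pi\bar G$ adds $-i\pi\,n\cdot q'\,Y^\dagger Y/\sinh^2\eta$. With Eq.~(\ref{YY}) this completes Eq.~(\ref{system}).

\end{document}
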